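\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Rpos}{\R_{\geq 0}}
\newcommand{\BlX}{\widetilde{X}}
\newcommand{\Blpi}{\widetilde{\pi}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Real semi-stable degenerations, real-oriented blow-ups and sliding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
After a real-oriented blow-up, the positive real part of a totally real semi-stable degeneration is a product over the interval $[0,1)$. We give a short proof of this theorem of Rau, based on a partition of unity and the fact that a contraction of an interval has a unique fixed point. It needs no vector fields, no theory of manifolds with corners and no fibration theorem. The same homeomorphism gives the relative version.
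\end{abstract}

\section{Introduction}

Consider a semi-stable degeneration $\pi\colon X\to\DD$ over the unit disc, with a real structure which preserves every local branch of the special fibre at every real point. Such a degeneration is called totally real. Passing to polar coordinates along the special fibre gives the real-oriented blow-up $\Blpi\colon\BlX\to S^1\times[0,1)$. We write $\BlX^+$ for its part over $\{1\}\times[0,1)$, which we identify with $[0,1)$, and $\BlX^+_0$ for the fibre over $(1,0)$. The prefix $\R$ denotes real points. Definitions are recalled in the sections below. Our aim is an elementary proof of the main theorem of \cite{Rau}.

\begin{theorem}[{\cite[Theorem 1.1]{Rau}}]\label{thm:main}
For every totally real semi-stable degeneration $\pi\colon X\to\DD$ there is a homeomorphism
\[
H\colon \R\BlX^+_0\times[0,1)\to\R\BlX^+
\qquad\text{with}\qquad \Blpi(H(x,t))=t.
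\]
Consequently, $\R X_t$ is homeomorphic to $\R\BlX^+_0$ for each $t\in(0,1)$.
\end{theorem}

The construction also takes care of submanifolds.

\begin{theorem}[{\cite[Theorem 1.2]{Rau}}]\label{thm:relative}
If $X_1,\dots,X_m\subset X$ is a transversal collection of real submanifolds, then $H$ can be chosen so that it maps $\R\BlX^+_{i,0}\times[0,1)$ onto $\R\BlX^+_i$ for every $i$.
\end{theorem}

Here is the idea. Put $f=\Blpi^{1/n}$, where $n=\dim X$. Take a partition of unity on $\R X$ subordinate to small charts, with partial sums $0=\Lambda_0\leq\Lambda_1\leq\dots\leq\Lambda_N=1$, and consider for small $t$ the sets
\[
\{f=0\},\quad \{f=t\Lambda_1\},\quad \{f=t\Lambda_2\},\quad\dots,\quad \{f=t\}.
\]
Two neighbours in this list differ only inside one chart. In each orthant of that chart, both are graphs in the direction of the diagonal, so one can be slid onto the other along straight lines. Composing the $N$ slides takes the special fibre to a nearby fibre. The argument works equally well starting from any other fibre.

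\paragraph{Motivation and context}
Theorem \ref{thm:main} underlies the patchwork descriptions of $\R X_t$ in \cite{Rau}. The proof given there makes the blow-up a smooth manifold with corners, integrates an inward-pointing vector field near its boundary, and continues over the rest of the interval by Ehresmann's theorem. The relative version requires a vector field tangent to the submanifolds and a relative Ehresmann theorem.

Complex counterparts are older. Real-oriented blow-ups were used to study monodromy by A'Campo \cite{AC}, and Usui \cite{Usu} proved piecewise smooth local triviality for semi-stable degenerations. Nakayama and Ogus \cite[Theorem 5.1]{NO} proved a much more general theorem for the spaces of Kato and Nakayama \cite{KN}, and Arg\"uz \cite[Proposition 6.4]{Arg} treated real loci in that setting. Nakayama and Ogus first find local product structures, and then patch them by Siebenmann's theorem on topological submersions \cite[Corollary 6.14]{Sie}, which rests on the deformation theory of homeomorphisms. See \cite{Pop} for a survey, and \cite{FP} for a smooth structure on A'Campo's modification of the blow-up.

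We follow the same outline as \cite{NO}, local products first and patching second, but each step takes a few lines and none of the results just mentioned is used. In particular, Ehresmann's theorem is not needed even away from the special fibre. Two ingredients are borrowed. Splitting an orthant along its diagonal is a standard way to straighten a corner. Passing from one graph to the next, one chart at a time, is the device behind the usual proof of the homotopy invariance of bundles \cite[Section 1.2]{Hat} and Connelly's proof of the collaring theorem \cite{Con}. What we add, and have not found in the literature, is the use of the implicit equations $f=t\Lambda_j$ to make the slides land exactly on the fibres, together with the observation that taking an $n$-th root makes these equations uniquely solvable at the corners.

\section{Smooth semi-stable degenerations}

As in \cite{Rau}, we first work with smooth manifolds. They will be the real loci in Section \ref{sec:real}.

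\begin{definition}
Let $X$ be a smooth manifold of dimension $n$. A proper smooth map $\pi\colon X\to(-1,1)$ is a \emph{smooth semi-stable degeneration} if it is a submersion outside $\pi^{-1}(0)$ and every point of $\pi^{-1}(0)$ is the origin of a chart in which
\begin{equation}\label{eq:chart}
\pi=x_1\cdots x_k\qquad\text{for some } 1\leq k\leq n.
\end{equation}
\end{definition}

We write $X_t=\pi^{-1}(t)$. Near a point $q\notin X_0$ we can take $\pi$ as first coordinate, so that \eqref{eq:chart} holds with $k=1$ and $q=(\pi(q),0,\dots,0)$. Charts of either kind are called \emph{adapted charts at $q$}.

\section{Real-oriented blow-ups}

The \emph{real-oriented blow-up} $\alpha\colon\BlX\to X$ cuts $X$ open along $X_0$, see \cite[Section 5]{HPV}. Over an adapted chart it is, by definition, the restriction of
\[
\{\pm1\}^k\times\Rpos^k\times\R^{n-k}\to\R^n,\qquad
(\epsilon,r,w)\mapsto(\epsilon_1r_1,\dots,\epsilon_kr_k,w).
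\]
Changes of chart permute the local equations of the branches of $X_0$ and multiply them by non-vanishing functions. They therefore lift uniquely, and the local pieces glue to a topological space. The map $\pi$ lifts to $\Blpi=(\epsilon_1\cdots\epsilon_k,\ r_1\cdots r_k)$, with values in $\{\pm1\}\times[0,1)$.

We only need the part $\BlX^+$ over $\{1\}\times[0,1)=[0,1)$, and in this section and the next we restrict $\alpha$ and $\Blpi$ to it. Thus $\Blpi=\pi\circ\alpha$, and over an adapted chart $\BlX^+$ is an open subset of
\begin{equation}\label{eq:model}
P=\{(\epsilon,r,w):\epsilon_1\cdots\epsilon_k=1\},
\qquad\text{with}\quad \Blpi=r_1\cdots r_k.
\end{equation}
For $t>0$, the map $\alpha$ identifies $\Blpi^{-1}(t)$ with $X_t$. We set $\BlX^+_0=\Blpi^{-1}(0)$.

\begin{theorem}[{\cite[Theorem 3.4]{Rau}}]\label{thm:smooth}
For every smooth semi-stable degeneration there is a homeomorphism $H\colon\BlX^+_0\times[0,1)\to\BlX^+$ with $\Blpi(H(x,t))=t$.
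\end{theorem}

\section{Sliding graphs}\label{sec:sliding}

We reparametrise the base and work with
\[
f=\Blpi^{1/n}\colon\BlX^+\to[0,1).
\]
The following lemma explains the choice of exponent.

\begin{lemma}\label{lem:local}
Let $q\in X$ with $\pi(q)\geq0$. There are an open neighbourhood $V\subset X$ of $q$, an interval $J_V\ni\pi(q)^{1/n}$ open in $[0,1)$, and a homeomorphism $\alpha^{-1}(V)\cong W\times J_V$ for some space $W$, such that
\begin{enumerate}
\item[(a)] $f$ is the projection to $J_V$;
\item[(b)] for every smooth $g\colon X\to\R$, the function $g\circ\alpha$ is Lipschitz on the segments $\{y\}\times J_V$, with a constant independent of $y\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any adapted chart at $q$ and let $F=\{f=0\}\subset P$. For a point $(\epsilon,r,w)\in P$ put
\[
s=\min_i r_i,\qquad y=(\epsilon,\ r-(s,\dots,s),\ w)\in F.
\]
Then $(y,s)\colon P\to F\times\Rpos$ is a homeomorphism. For fixed $y$, the function $f=(r_1\cdots r_k)^{1/n}$ increases strictly with $s$ from $0$ to $\infty$. Hence $(y,f)\colon P\to F\times\Rpos$ is a continuous bijection. It is proper because $s^k\leq f^n$, so it is a homeomorphism.

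Let $V$ be the open neighbourhood of $q$ defined by
\[
\max_{i\leq k}|x_i|-\min_{i\leq k}|x_i|<\delta,\qquad
|x_j|<\delta\ \ (j>k),\qquad |\pi(x)-\pi(q)|<\delta,
\]
where $\delta>0$ is so small that $\overline V$ is a compact subset of the chart and $\pi(q)+\delta<1$. On $P$, the first two conditions involve only $y$ and the third only $f$. So $(y,f)$ maps $\alpha^{-1}(V)$ onto a product $W\times J_V$, which gives (a).

On $\alpha^{-1}(V)$ we have $s^k\leq f^n<1$ and $k\leq n$, hence $s\leq f$. For fixed $y$ and $s>0$ it follows that
\begin{equation}\label{eq:key}
\frac{\partial f}{\partial s}=\frac fn\sum_{i=1}^k\frac1{r_i}\ \geq\ \frac{f}{ns}\ \geq\ \frac1n.
\end{equation}
Thus $s$ is an $n$-Lipschitz function of $f$ on each segment $\{y\}\times J_V$. Finally, $|\partial(g\circ\alpha)/\partial s|$ is bounded by the maximum of $\sum_{i\leq k}|\partial g/\partial x_i|$ on $\overline V$. This proves (b).
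\end{proof}

Local products with this Lipschitz property can be patched directly. We call a map $f\colon M\to J$ \emph{trivial} if there is a homeomorphism from a product $M'\times J$ to $M$ which turns $f$ into the projection to $J$.

\begin{proposition}\label{prop:slide}
Let $f\colon M\to J$ be a continuous map from a topological space to a compact interval of length $|J|$. Let $U_1,\dots,U_N\subset M$ be open sets with identifications $U_j=W_j\times J$ under which $f$ is the projection to $J$. Let $\lambda_1,\dots,\lambda_N\geq0$ be continuous functions on $M$ with sum $1$ and $\supp\lambda_j\subset U_j$. Suppose that the partial sums $\Lambda_i=\lambda_1+\dots+\lambda_i$ are $L$-Lipschitz on all the segments $\{y\}\times J\subset U_j$, where $L|J|<1$. Then $f$ is trivial.
\end{proposition}

\begin{proof}
Fix $c\in J$, put $\Lambda_0=0$ and define
\[
Z_i=\{(p,t)\in M\times J:\ f(p)=c+(t-c)\Lambda_i(p)\}.
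\]
Then $Z_0=f^{-1}(c)\times J$, while $Z_N$ is the graph of $f$ and hence a copy of $M$. It suffices to find homeomorphisms $h_j\colon Z_{j-1}\to Z_j$ which preserve $t$.

Fix $j$ and write the points of $U_j\times J$ as $(y,u,t)$. There the equation of $Z_i$ reads
\begin{equation}\label{eq:fixed}
u=c+(t-c)\Lambda_i(y,u).
\end{equation}
The right-hand side lies between $c$ and $t$, and is $L|J|$-Lipschitz in $u$. It is therefore a contraction of $J$, and \eqref{eq:fixed} has exactly one solution $u=u_i(y,t)$. This solution is continuous: writing $T(u,\eta)$ for the right-hand side, with $\eta=(y,t)$, we have
\[
(1-L|J|)\,|u_i(\eta)-u_i(\eta_0)|\leq|T(u_i(\eta_0),\eta)-T(u_i(\eta_0),\eta_0)|,
\]
which tends to $0$ as $\eta\to\eta_0$. So $Z_i\cap(U_j\times J)$ is the graph of $u_i$.

Define $h_j$ on $Z_{j-1}\cap(U_j\times J)$ by
\begin{equation}\label{eq:slide}
(y,u_{j-1}(y,t),t)\mapsto(y,u_j(y,t),t),
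\end{equation}
and let it be the identity outside $\supp\lambda_j\times J$, where $Z_{j-1}$ and $Z_j$ coincide. These two open sets cover $Z_{j-1}$. A point in their overlap already lies in $Z_j$, so \eqref{eq:slide} fixes it, by uniqueness of the solution. Hence $h_j$ is well defined and continuous. Exchanging the roles of $u_{j-1}$ and $u_j$ gives a continuous inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $c\in[0,1)$. Cover the compact fibre $X_{c^n}$ by neighbourhoods $V_1,\dots,V_N$ of some of its points, as in Lemma \ref{lem:local}. Choose smooth functions $g_j\geq0$ on $X$ with $\supp g_j\subset V_j$ whose sum is $1$ on a neighbourhood of $X_{c^n}$. By Lemma \ref{lem:local}(b), the partial sums of the $\lambda_j=g_j\circ\alpha$ have a common Lipschitz constant $L$ on the segments of all the products $\alpha^{-1}(V_j)$.

Now take a compact interval $J$ which is a neighbourhood of $c$ in $[0,1)$. If $J$ is short enough, then $L|J|<1$, every $J_{V_j}$ contains $J$, and, since $\pi$ is proper, $\sum\lambda_j=1$ on $M=f^{-1}(J)$. Proposition \ref{prop:slide}, with $U_j=\alpha^{-1}(V_j)\cap M$, shows that $f$ is trivial over $J$.

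It remains to concatenate. By compactness of closed subintervals, there is a sequence $0=a_0<a_1<\cdots$ tending to $1$ such that each $[a_l,a_{l+1}]$ lies in one of these intervals $J$. Restrict the trivialisation over $J$ and identify its fibre with $f^{-1}(a_l)$. This gives a trivialisation
\[
G_l\colon f^{-1}(a_l)\times[a_l,a_{l+1}]\to f^{-1}([a_l,a_{l+1}])
\quad\text{with}\quad G_l(p,a_l)=p.
\]
Put $G(x,0)=x$ and, inductively, $G(x,t)=G_l(G(x,a_l),t)$ for $t\in[a_l,a_{l+1}]$. Then $G\colon\BlX_0^+\times[0,1)\to\BlX^+$ is a homeomorphism over each $[a_l,a_{l+1}]$. These intervals form a locally finite closed cover, so $G$ is a homeomorphism. Take $H(x,t)=G(x,t^{1/n})$.
\end{proof}

\begin{remark}
The root matters. Suppose that $\pi=x_1x_2x_3$ and $\Lambda_i=x_1^2$ near the origin. On the diagonal, the equation $\pi=t\Lambda_i$ becomes $s^3=ts^2$. It has the two solutions $s=0$ and $s=t$, however small $t>0$ is.
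\end{remark}

\begin{remark}
The proof also covers the weakly semi-stable degenerations of \cite[Remark 7.5]{Rau}, locally given by $\pi=\pm x_1^{b_1}\cdots x_k^{b_k}$ with integers $b_i\geq1$. The sign condition in \eqref{eq:model} becomes $\pm\prod\epsilon_i^{b_i}=1$. Take $f=\Blpi^{1/d}$, where $d\geq1$ bounds $\sum b_i$ on the compact set $X_0$. Then again $s\leq f$, and \eqref{eq:key} becomes $\partial f/\partial s=(f/d)\sum b_i/r_i\geq1/d$.
\end{remark}

\section{Real semi-stable degenerations}\label{sec:real}

In this section $X$ is a complex manifold of dimension $n$.

\begin{definition}
A proper holomorphic map $\pi\colon X\to\DD$ is a \emph{semi-stable degeneration} if it is a submersion outside $X_0$ and every point of $X_0$ is the origin of a holomorphic chart in which $\pi=z_1\cdots z_k$. A \emph{real structure} is an anti-holomorphic involution $\iota$ of $X$ with $\pi\circ\iota=\overline\pi$. Its fixed locus is $\R X$. The degeneration is \emph{totally real} if, at every point of $\R X_0$, the differential of $\iota$ preserves the tangent hyperplane of each branch $\{z_i=0\}$, $i\leq k$.
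\end{definition}

Adapted holomorphic charts are defined as before. Over such a chart, the real-oriented blow-up is given by the polar coordinates $z_i=\theta_ir_i$ with $(\theta_i,r_i)\in S^1\times\Rpos$ for $i\leq k$, and $\Blpi=(\theta_1\cdots\theta_k,\ r_1\cdots r_k)$. The involution $\iota$ lifts uniquely to $\BlX$, and $\R\BlX^+$ is the set of fixed points in $\BlX^+$. For completeness we include the standard construction of real charts.

\begin{lemma}\label{lem:realchart}
If $\pi$ is totally real, every $q\in\R X$ has an adapted holomorphic chart in which $\iota$ is coordinatewise conjugation.
\end{lemma}

\begin{proof}
For a holomorphic germ $g$ at $q$ put $g^*=\overline{g\circ\iota}$, and call $g$ real if $g^*=g$. We have $g=g'+\sqrt{-1}\,g''$ with the real germs $g'=(g+g^*)/2$ and $g''=(g-g^*)/(2\sqrt{-1})$.

Suppose that $\pi(q)=0$ and write $\pi=z_1\cdots z_k$. The involution permutes the branches of $X_0$ and preserves their tangent hyperplanes, so it preserves each branch. Hence $z_i$ divides $z_i^*$, and therefore $z_i'$ and $z_i''$, for $i\leq k$. As $z_i=z_i'+\sqrt{-1}\,z_i''$, one of the two quotients is a unit, and we replace $z_i$ by the corresponding real germ. Now $\pi=vz_1\cdots z_k$ for a unit $v$. This unit is real because $\pi$ and the $z_i$ are, and we absorb it into $z_1$. If $\pi(q)\neq0$, we simply take $k=1$ and $z_1=\pi$.

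In both cases $z_1,\dots,z_k$ are real and have independent differentials. The differentials of real germs vanishing at $q$ span the cotangent space, so such germs complete $z_1,\dots,z_k$ to the required chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The real parts of the charts of Lemma \ref{lem:realchart} show that $\pi\colon\R X\to(-1,1)$ is a smooth semi-stable degeneration. Every fixed point in $\BlX$ lies over $\R X$, hence over one of these charts. There the lifted involution conjugates $\theta_1,\dots,\theta_k,z_{k+1},\dots,z_n$ and fixes the $r_i$. Its fixed points in $\BlX^+$ are thus the points of the model \eqref{eq:model}, with $\epsilon=\theta$. So $\R\BlX^+$ is the positive part of the real-oriented blow-up of $\R X$, and Theorem \ref{thm:smooth} applies.
\end{proof}

\section{The relative version}

Let $\pi$ be a smooth or complex semi-stable degeneration. Closed submanifolds $X_1,\dots,X_m\subset X$ form a \emph{transversal collection} if the following holds at each $q\in X$: the tangent hyperplanes to the branches of the fibre through $q$, together with the spaces $T_qX_i$ for which $q\in X_i$, meet in a subspace whose codimension is the sum of their codimensions. In the complex case the $X_i$ are complex submanifolds, and they are called \emph{real} if they are invariant under $\iota$.

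Transversality means that the first $k$ coordinates of an adapted chart, together with minimal systems of local equations for the $X_i$ through $q$, have independent differentials. Hence we can choose the adapted chart so that
\begin{equation}\label{eq:sub}
\text{each $X_i$ misses the chart or is defined by the vanishing of some $x_j$, $j>k$.}
\end{equation}
In particular, $\pi|_{X_i}$ is a semi-stable degeneration, and its blow-up $\BlX_i$ is the preimage of $X_i$ in $\BlX$.

\begin{theorem}[cf.\ {\cite[Theorem 6.1]{Rau}}]\label{thm:relsmooth}
Given a transversal collection in a smooth semi-stable degeneration, the homeomorphism $H$ of Theorem \ref{thm:smooth} can be chosen to map $\BlX^+_{i,0}\times[0,1)$ onto $\BlX^+_i$ for every $i$.
\end{theorem}

\begin{proof}
Carry out the construction of Section \ref{sec:sliding} with charts satisfying \eqref{eq:sub}. A slide \eqref{eq:slide} does not change $y$, and so it does not change the coordinates $x_{k+1},\dots,x_n$ of its chart. Therefore a point lies over $X_i$ if and only if its image under the slide does. This property passes to compositions and inverses, hence to the maps $G_l$ and to $H$.
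\end{proof}

Since $H$ is bijective, it then respects all intersections of the $\BlX_i^+$ as well.

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Each $\R X_i$ is a closed submanifold of $\R X$. At a real point, the tangent spaces of $X_i$ and of the branches of the fibre are the complexifications of those of their real parts. Complexification preserves intersections and codimensions, so $\R X_1,\dots,\R X_m$ is a transversal collection in $\R X$. Moreover, $\R\BlX_i^+$ is the preimage of $\R X_i$ in $\R\BlX^+$. The claim now follows from Theorem \ref{thm:relsmooth}.
\end{proof}

\end{document}
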